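# Gradient descent trains physics-informed neural networks for nonlinear PDEs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishra and Molinaro showed that a physics-informed neural network (PINN) is accurate provided that its training error is small, certain network-dependent constants are controlled, and the solution is regular. We prove convergence of the training algorithm itself, with no assumption on the trained network. The algorithm is constant-step gradient descent on all parameters of a randomly initialized finite tanh network of any fixed depth, using finitely many collocation points. In each fixed dimension it reaches accuracy $\varepsilon$ at cost polynomial in $1/\varepsilon$.

With the standard loss, this holds for semilinear parabolic systems, viscous Hamilton–Jacobi equations and viscous scalar conservation laws. For the last two the cost is also polynomial in the inverse viscosity, so trained PINNs compute viscosity solutions and shocks in polynomial time. With an exponential time weight and a convex penalty, it holds for quasilinear systems at any smooth solution where the linearization is well posed. This includes the three-dimensional Euler and Navier–Stokes equations with large data.

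## 1. Introduction

Mishra and Molinaro [1] bound the error of a PINN by its training error and a quadrature error. Their examples are semilinear heat equations, viscous conservation laws and the incompressible Euler equations. They leave three problems open:

1. to bound the training error;
2. to control the constants, which depend on the trained network;
3. to treat rough solutions, for which their constants grow exponentially as the viscosity vanishes.

### Previous results

Approximation and quadrature errors are now well understood, including for Navier–Stokes [2, 3]. Those estimates leave the optimization error as an unknown term.

For *linear* equations there are several training theorems. They give convergence of the empirical loss at a rate governed by a Gram matrix [4, 5], convergence to the solution at infinite width [6, 7], and non-asymptotic bounds for projected gradient descent on the Poisson equation [8].

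For *nonlinear* equations the loss is nonconvex even at infinite width. Zhao and Luo [9] prove convergence to critical points for random feature models. The strongest global result we know is due to Sirignano, Spiliopoulos and Cohen [10]. It treats semilinear elliptic equations with bounded nonlinearity, one hidden layer, exact integrals and clipped gradient flow. Convergence holds as width and training time tend to infinity, without a rate.

For shocks, the error bounds in [11, 12] use entropy-based losses and apply to minimizers or to networks assumed to be well trained.

### What is new

We address all three problems of [1].

- **Theorem 1 and Corollary 2** give polynomial-time training with the standard loss, including for entropy solutions with shocks and for nonconvex Hamilton–Jacobi equations.
- **Theorem 3** shows that linear well-posedness at the true solution implies polynomial-time training for an explicit weighted loss. It covers smooth solutions of all three examples of [1], with their boundary conditions.
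- **Theorem 4** gives polynomial-time training for the elliptic equations of [10].
- **Proposition 5** shows that the stability hypothesis of [1] does not by itself make training succeed.

To our knowledge these are the first polynomial bounds on the total cost of PINN training for such nonlinear equations. They also appear to be the first global training guarantees for shocks, Euler or Navier–Stokes.

The common mechanism is that every function $v$ in a sublevel set of the loss has a descent direction pointing to a smooth function $w$. The function $w$ may depend on $v$, but its smoothness bounds do not, however rough $v$ becomes during training.

Several ingredients come from elsewhere. The case of fixed $w$ is weak quasi-convexity [13]. The path-length argument follows Łojasiewicz and Kurdyka [14]. Exponential weights are the basis of Klibanov's convexification, which gives convexity on bounded sets of a smooth norm [15, 16]; related weights are used in causal PINN training [17]. Our first-layer approximation follows [18, 19].

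The exponents are large and depend on dimension and depth, so we make no claim about the curse of dimensionality or practical efficiency. The networks are in the wide, "lazy" regime [20], and the initial scale of the first layer grows polynomially with the accuracy.

## 2. The algorithm and the results

Let $\Omega$ be $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, or a smooth connected open set compactly contained in $(-\pi,\pi)^d$. Put $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\partial\Omega$ and $y=(t,x)$. An unmarked $\|\cdot\|$ is an $L^2$ norm, and $|\cdot|$ is the Euclidean (Frobenius) norm.

**Network.** Let
$$\iota(y)=\big(\cos\tfrac tT,\sin\tfrac tT,\cos x_1,\sin x_1,\dots,\cos x_d,\sin x_d\big)\in\mathbb R^D,\qquad D=2d+2 .$$
The network has $L\ge1$ hidden layers of width $m$:
$$\varphi^0=\iota,\qquad z^l=W^l\varphi^{l-1}+b^l,\qquad \varphi^l=\tanh z^l,\qquad v_\theta=a\varphi^L .$$
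Here $\theta$ collects the output matrix $a$ and all $W^l,b^l$. The initial value $\theta_0$ has independent entries. Those of $W^1,b^1$ are $N(0,s^2)$, those of $W^l$ for $l\ge2$ are $N(0,1/m)$, and the rest are zero. In particular $v_{\theta_0}=0$.

**Loss.** All our losses have the form
$$\mathcal L(v)=\sum_{S\in\{Q,\ \{0\}\times\Omega,\ \Sigma\}}\int_S\Phi_S\big(y,j^qv(y)\big)\,dy,\qquad \Phi_S\ge0, \tag{1}$$
where $j^qv$ lists the derivatives of $v$ of order at most $q$, and $q\ge 1$.

A quadrature rule has *accuracy* $\xi$ if its weights are nonnegative and its error on every Lipschitz $\phi$ is at most $\xi(\|\phi\|_\infty+\operatorname{Lip}\phi)$. One node per cell of a fine partition achieves this with $O(\xi^{-d-1})$ nodes. Let $J(\theta)$ be $\mathcal L(v_\theta)$ with each integral replaced by such a rule.

**Training.** Iterate $\theta_{i+1}=\theta_i-\eta\nabla J(\theta_i)$. Stop as soon as $J(\theta_i)\le\varepsilon^2$, and output $v_{\theta_i}$.

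**Constants.** A single parameter $\Lambda\ge2$ bounds the size of the problem, and we set
$$\varepsilon=1/\Lambda,\qquad k=3d+q+6 .$$
Constants $C$ depend only on the fixed data: $\Omega,T,L,q$, the number of unknowns, the nonlinearities, and anything else declared fixed. Exponents $\kappa$ depend only on $d,q,L$. The letter $P$ denotes a quantity $C\Lambda^\kappa$. All three may change from line to line.

**Definition.** A class of losses is *trainable in polynomial time* if there are $C,\kappa$ with the following property. Whenever
$$s\ge C\Lambda^\kappa,\qquad m\ge Cs^\kappa,\qquad 0<\eta,\xi\le (Cm^{\kappa})^{-1}, \tag{2}$$
with probability at least $1-\varepsilon$ training stops within $C\Lambda^\kappa/\eta$ steps, and its output satisfies $\mathcal L(v)\le2\varepsilon^2$.

The conclusion concerns the exact loss. With equality in (2), up to rounding, the total number of arithmetic operations and function evaluations is polynomial in $\Lambda$.

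### The standard loss

On $\Omega=\mathbb T^d$, consider
$$F(u):=\partial_tu-\nu\Delta u+g(y,u,\nabla u)=0,\qquad u(0)=u_0,$$
with the loss of [1]:
$$\mathcal L(v)=\|F(v)\|^2+\beta\|v(0)-u_0\|^2 . \tag{3}$$

**Theorem 1.** Fix $M_0$. Let $\|u_0\|_\infty\le M_0$, $\operatorname{Lip}u_0\le\Lambda$, $\Lambda^{-1}\le\nu\le1$ and $1\le\beta\le\Lambda$. Assume one of the following.

- **(a)** $u$ is vector valued, $\nu=1$, and $g$ is smooth and compactly supported in $(u,\nabla u)$.
- **(b)** $u$ is scalar and $g$ is as in (a).
- **(c)** $u$ is scalar, $g=\operatorname{div}f(u)$ with $f$ smooth and $f''$ compactly supported, and $\beta\ge C_*/\nu$. Here $C_*=C_*(d,f,M_0)\ge1$ is a suitable constant.

Then (3) is trainable in polynomial time. Moreover, every smooth $v$ satisfies
$$\sup_t\|v(t)-u(t)\|_{L^2}\le C\nu^{-(d+1)/2}\mathcal L(v)^{1/2}\quad\text{in (a), (b)},$$
$$\sup_t\|v(t)-u(t)\|_{L^1}\le C\mathcal L(v)^{1/2}\quad\text{in (c)}.$$

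The support conditions are met by cutting off the nonlinearity outside a bounded set containing the range of the solution and, where relevant, its gradient. This does not change the solution.

**Corollary 2 (rough solutions).** Fix one of the following problems on $\mathbb T^d$.

1. $u$ is the entropy solution of $\partial_tu+\operatorname{div}f(u)=0$, with $f$ smooth and $u_0\in BV\cap L^\infty$.
2. $u$ is the viscosity solution of $\partial_tu+H(\nabla u)=0$, with $H$ smooth and $u_0$ Lipschitz.

Let $0<\delta<1$, and train on (3) with $\nu=\delta^2$ and the choices given at the end of Section 5. At cost polynomial in $1/\delta$, and with probability at least $1-\delta$, the output satisfies
$$\sup_t\|v(t)-u(t)\|_{L^1}\le C\delta .$$

No convexity of $f$ or $H$, and no structure of the singular set, is assumed.

### Quasilinear systems

Now let $\Omega$ be either type of domain, and consider
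$$F(u,p):=\partial_tu+\mathcal Du+\sum_{|\alpha|\le q'}A_\alpha(u)\partial_x^\alpha u+G(u)+\nabla p-f=0,\qquad \mathcal Bu=\mathfrak b,\qquad u(0)=u_0. \tag{4}$$
The terms are as follows.

- $\mathcal D$ is a linear spatial differential operator of order at most $q$, with coefficients bounded by $\Lambda$ in $C^1$, and $q'\le q$.
- $A_\alpha$ and $G$ are fixed and smooth, with bounded first and second derivatives. This can again be arranged by a cutoff.
- $\mathcal B$ is a fixed finite list of linear differential expressions on $Q$ or $\Sigma$, of order at most $q$ and with smooth coefficients. Examples are the divergence and boundary traces.
- The pressure $p$ is present only for incompressible flow. It is then an additional network output.

Put $\|e\|_\mu=\|e^{-\mu t}e(t,x)\|_{L^2}$, the exponentially weighted norm over $Q$ or $\Sigma$ as appropriate. Also put
$$A_*=1+\sum_\alpha\operatorname{Lip}A_\alpha+2\operatorname{Lip}G,\qquad V=(\partial_x^\alpha v)_{|\alpha|\le q'},\qquad U=(\partial_x^\alpha u)_{|\alpha|\le q'} .$$

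**Theorem 3.** Let $1\le K,M\le\Lambda$. Suppose (4) has a solution with $\|(u,p)\|_{C^k(\bar Q)}\le\Lambda$ and $|U|\le M$. Suppose the linearization $\mathcal T=DF(u,p)$ satisfies
$$\mu\|e\|_\mu\le K\big(\|\mathcal T(e,\pi)\|_\mu+\mu\|\mathcal Be\|_\mu+\sqrt\mu\,\|e(0)\|\big) \tag{W}$$
for all $(e,\pi)\in C^k(\bar Q)$ and all $\mu\ge KM$. Set $\mu=42A_*KM$ and
$$\mathcal L(v,\tilde p)=\|F(v,\tilde p)\|_\mu^2+\mu^2\|\mathcal Bv-\mathfrak b\|_\mu^2+\mu\|v(0)-u_0\|^2+144A_*^2\big\|(|V|^2-M^2)_+\big\|_\mu^2 . \tag{5}$$
Then (5) is trainable in polynomial time. Moreover, every smooth $(v,\tilde p)$ satisfies
$$D\mathcal L(v,\tilde p)[v-u,\tilde p-p]\ge\mathcal L(v,\tilde p),\qquad \|v-u\|_{L^2(Q)}\le \exp(\mu T)\,\mathcal L(v,\tilde p)^{1/2}. \tag{6}$$

Section 6 verifies (W) for the following equations:

- incompressible Euler and Navier–Stokes on $\mathbb T^d$, uniformly in $\nu\in[0,1]$;
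- Euler with impermeable walls, and Navier–Stokes with no-slip walls;
- semilinear heat equations and viscous conservation laws with Dirichlet conditions;
- symmetrizable hyperbolic systems and standard dispersive equations on $\mathbb T^d$.

Beyond the data of (4), the algorithm needs only the upper bounds $K,M,\Lambda$. For Euler, $\exp(\mu T)=\exp(CMT)$ is the usual Grönwall factor.

### Elliptic equations, and an obstruction

Let $\Omega$ be bounded, and put $X=H^2\cap H^1_0(\Omega)$. Fix $F(v)=\mathcal Av+f(v,\nabla v)-g$, where:

- $\mathcal A:X\to L^2$ is an invertible, uniformly elliptic second-order operator with smooth coefficients;
- $f,f',f''$ are bounded, and $g$ is Lipschitz.

As in [10], assume that $F(u)=0$ has a unique solution in $H_0^1$, and that $DF(v):X\to L^2$ is onto for every $v\in H^1_0$. Fix a smooth $\zeta$, positive in $\Omega$, with $\zeta=0$ and $\nabla\zeta\ne0$ on $\partial\Omega$.

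**Theorem 4.** The loss $\mathcal L(z)=\|F(\zeta z(0,\cdot))\|^2$ is trainable in polynomial time. Its output $z$ satisfies $\|\zeta z(0,\cdot)-u\|_{H^2}\le C\varepsilon$.

Some preparation of the loss, such as our cutoff, is necessary in general.

**Proposition 5.** For every $\beta>0$ there is a polynomial initial value problem $\dot u=G(u)$, $u(0)=u_0\in\mathbb R^2$, on an interval $[0,T]$, with the following properties. Its solution is constant. Yet the loss
$$\|\dot v-G(v)\|^2+\beta|v(0)-u_0|^2$$
stays at least $\beta/4$ along every continuous path in $C^1$ that starts at $v=0$ and does not increase the loss.

Such a problem is stable in the sense of [1], by Grönwall's inequality. Nevertheless, gradient flow started from the zero function fails for every smooth architecture.

## 3. A criterion for polynomial-time training

We use two conditions on a loss of the form (1).

**(R) Regularity.** Each $\Phi_S$ is $C^1$ in the jet variable. On $\{|j^qv|\le r\}$, both $\Phi_S$ and its jet gradient are bounded and jointly Lipschitz, with constants at most $P(1+r)^4$.

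All losses in Theorems 1, 3 and 4 satisfy (R) by inspection. It implies that $E:=\mathcal L(0)+1\le P$.

**(C) Comparison.** For every smooth $v$ with $\varepsilon^2/2\le\mathcal L(v)\le E$, we have
$$|D\mathcal L(v)[z]|\le P\|z\|_{C^q}\quad\text{for all }z,$$
and there is a $w$ with
$$\|w\|_{C^k(\bar Q)}\le P,\qquad D\mathcal L(v)[v-w]\ge\tfrac12\mathcal L(v).$$

Neither condition involves neural networks.

**Theorem 6.** Losses satisfying (R) and (C) are trainable in polynomial time.

The only fact needed about the network is the following lemma, proved in Section 4.

**Lemma 7.** Let $m\ge s\ge C$. With probability at least $1-1/s$, we have $|\theta_0|\le Cm^2$, and every $w\in C^k(\bar Q)$ has an output matrix $a_w$ such that
$$|a_w|\le \frac{Cs^\kappa}{\sqrt m}\|w\|_{C^k},\qquad \|a_w\varphi^L_\theta-w\|_{C^q}\le C\Big(\frac1s+\frac{(Rs)^\kappa}{m^{1/4}}\Big)\|w\|_{C^k}. \tag{7}$$
The second bound holds for all $1\le R\le\sqrt m$ and all $\theta$ with $|\theta-\theta_0|\le R/\sqrt m$.

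**Proof of Theorem 6.** Work on the event of Lemma 7. Let $P_0\ge1$ be the bound in (C), and write $\ell(\theta)=\mathcal L(v_\theta)$.

*Choice of parameters.* With the constants of (7), require $s\ge\Lambda$ and $CP_0^2/s\le\varepsilon^2/32$. Put
$$B=Cs^\kappa P_0\ge1,\qquad R=B(E/\varepsilon^2)^8 .$$
Then require $m\ge R^2$ and $CP_0^2(Rs)^\kappa m^{-1/4}\le\varepsilon^2/32$.

On the ball $|\theta-\theta_0|\le2$ there are at most $Cm^2$ parameters, each of size at most $Cm^2$. By the chain rule, the derivatives of $v_\theta(y)$ of order at most $q+1$ in $y$ and at most $2$ in $\theta$ are bounded by $Cm^\kappa$. By (R), on this ball,
$$|J-\ell|+|\nabla J-\nabla\ell|\le Cm^\kappa\xi,\qquad |\nabla J|+\operatorname{Lip}\nabla J\le Cm^\kappa .$$
Require the first bound to be at most $\varepsilon^2/16$ and the second to be at most $1/\eta$. All these requirements follow from (2) with suitable $C,\kappa$.

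*A gradient inequality.* Suppose that $|\theta-\theta_0|\le R/\sqrt m$ and $\varepsilon^2<J(\theta)\le J(\theta_0)$. Then $\varepsilon^2/2\le\ell(\theta)\le E$. Let $w$ be given by (C) for $v=v_\theta$.

Let $\dot\theta$ be the parameter direction whose output component is $a-a_w$ and whose other components vanish. Since $a=0$ initially,
$$|\dot\theta|\le|\theta-\theta_0|+B/\sqrt m\le2 .$$
The derivative of $v_\theta$ in this direction is $v-a_w\varphi^L_\theta$. By (C) and (7),
$$\nabla J\cdot\dot\theta\ \ge\ D\mathcal L(v)[v-a_w\varphi^L_\theta]-\frac{\varepsilon^2}8\ \ge\ \frac\ell2-\frac{3\varepsilon^2}{16}\ \ge\ \frac J4 .$$
Therefore
$$|\nabla J(\theta)|\ge\frac{J(\theta)}{4\,(B/\sqrt m+|\theta-\theta_0|)} . \tag{8}$$

*The iterates stay where (8) holds.* Put
$$J_i=J(\theta_i),\qquad r_i=\frac B{\sqrt m}+\sum_{j<i}|\theta_{j+1}-\theta_j| .$$
We show by induction that $J_ir_i^{1/8}\le J_0r_0^{1/8}$ until training stops.

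Suppose this holds at step $i$, and $J_i>\varepsilon^2$. Then $J_i\le J_0\le E$, and
$$r_i\le r_0(E/\varepsilon^2)^8=R/\sqrt m\le1 .$$
So (8) gives $|\nabla J(\theta_i)|\ge J_i/(4r_i)$. The next step has length at most $1$ and remains in the ball of radius $2$. The usual descent inequality gives
$$J_{i+1}\le J_i-\frac\eta2|\nabla J(\theta_i)|^2\le J_i\Big(1-\frac{r_{i+1}-r_i}{8r_i}\Big)\le J_i\Big(\frac{r_i}{r_{i+1}}\Big)^{1/8}.$$
Here we used $\eta|\nabla J(\theta_i)|=r_{i+1}-r_i$ and $1-x/8\le(1+x)^{-1/8}$. This closes the induction.

Each step before stopping lowers $J$ by at least $\eta\varepsilon^4/32$. So training stops within $32E/(\eta\varepsilon^4)$ steps. The last iterate lies in the ball of radius $2$, where $\ell\le J+\varepsilon^2/16\le2\varepsilon^2$. ∎

## 4. Proof of Lemma 7

It suffices to treat scalar $w$. The features are functions on the torus $\mathbb M=(\mathbb R/2\pi T\mathbb Z)\times\mathbb T^d$, which $\iota$ embeds in $\mathbb R^D$. Extend $w$ to $\mathbb M$ with comparable $C^k$ norm. In Steps 1–4 all features are evaluated at $\theta_0$.

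For a random smooth function $X$ on $\mathbb M$, write $X=\mathcal O(\delta)$ if, for every multi-index $\alpha$ and every $p<\infty$,
$$\sup_y\big(\mathbb E|\partial^\alpha X(y)|^p\big)^{1/p}\le C_{\alpha,p}\,s^{\kappa_{\alpha,p}}\,\delta .$$
We use four standard rules.

- $\mathcal O(1)\mathcal O(\delta)=\mathcal O(\delta)$, by Hölder's inequality.
- Composition with a smooth function having bounded derivatives preserves $\mathcal O(1)$.
- If $X=\mathcal O(\delta)$, the moments of $\|X\|_{C^q}$ obey bounds of the same form, by Sobolev embedding.
- If $X_1,\dots,X_m=\mathcal O(1)$ are i.i.d. given $\mathcal F$, then $\frac1m\sum_j X_j=\mathbb E[X_1|\mathcal F]+\mathcal O(m^{-1/2})$, by the Marcinkiewicz–Zygmund inequality.

Let $\mathcal F_l$ be generated by the first $l$ layers.

**Step 1: the layer norms are almost constant.** Clearly $z^1_j=\mathcal O(1)$. Given $\mathcal F_l$, the variable $\partial^\alpha z_j^{l+1}(y)$ is a centered Gaussian with variance $|\partial^\alpha\varphi^l(y)|^2/m$. By induction, $z_j^l$ and $\varphi_j^l$ are $\mathcal O(1)$ for all $l$.

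Put $\rho_l=|\varphi^l|^2/m$. For a standard Gaussian $Z$, define
$$\Gamma_0(\rho)=\mathbb E\tanh^2(\sqrt\rho Z),\qquad\Gamma_1(\rho)=\mathbb E\tanh'(\sqrt\rho Z).$$
Both have bounded derivatives of all orders on $[0,\infty)$, because $\frac d{d\rho}\mathbb E\phi(\sqrt\rho Z)=\frac12\mathbb E\phi''(\sqrt\rho Z)$. Since $|\iota|^2=d+1$,
$$\rho_1=\Gamma_0\big(s^2(d+2)\big)+\mathcal O(m^{-1/2}),\qquad\rho_{l+1}=\Gamma_0(\rho_l)+\mathcal O(m^{-1/2}).$$
Hence $\rho_l=\bar\rho_l+\mathcal O(m^{-1/2})$ with deterministic constants $\bar\rho_l\in[0,1]$. Also $\Gamma_1(\bar\rho_l)\ge\Gamma_1(1)>0$.

**Step 2: the first layer.** Put $k_0=D+q+2$. Fix a complex-valued $\psi$ with $\|\psi\|_{C^{k_0}(\mathbb M)}\le1$. Extending it to a compactly supported function near $\iota(\mathbb M)$ and applying Fourier inversion gives
$$\psi(y)=\int_{\mathbb R^D}\hat\psi(\omega)e^{i\omega\cdot\iota(y)}d\omega,\qquad|\hat\psi(\omega)|\le C(1+|\omega|)^{-k_0}.$$
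The region $|\omega|>s$ contributes at most $Cs^{-2}$ in $C^q$.

We have $\int_{\mathbb R}\tanh'(z+b)e^{-ib}db=c_0e^{iz}$, where $c_0=\pi/\sinh(\pi/2)$. Choose $b_*\in[Ds,Ds+\pi]$ with $\cos b_*=0$, truncate to $|b|\le b_*$, and integrate by parts. The boundary term is
$$e^{-ib_*}\big(\tanh(z+b_*)+\tanh(z-b_*)\big).$$
For $|z|\le s\sqrt{d+1}$, this term and the discarded tail are $O(e^{-2s})$, together with their first $q$ derivatives in $z$. Consequently
$$\tilde\psi:=\frac i{c_0}\int_{|\omega|\le s}\int_{|b|\le b_*}\hat\psi(\omega)e^{-ib}\tanh(\omega\cdot\iota+b)\,db\,d\omega$$
satisfies $\|\tilde\psi-\psi\|_{C^q}\le Cs^{-2}$.

On the region of integration, the density of $(W_j^1,b_j^1)$ is at least $s^{-D-1}/C$. So $\tilde\psi=\mathbb E[c(W_j^1,b_j^1)\varphi^1_j]$ for a function $c$ with $|c|\le Cs^{D+1}$. Set $a^1_j=c(W^1_j,b^1_j)/m$. Then
$$a^1\cdot\varphi^1=\tilde\psi+\mathcal O(m^{-1/2}),\qquad|a^1|=\mathcal O(m^{-1/2}).$$

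**Step 3: passing through a layer.** Suppose $a^l$ is $\mathcal F_l$-measurable and $|a^l|=\mathcal O(m^{-1/2})$. Then $a^l\cdot\varphi^l=\mathcal O(1)$ by Cauchy–Schwarz. Define
$$a^{l+1}=W^{l+1}a^l/\Gamma_1(\bar\rho_l).$$
Write the rows of $W^{l+1}$ as $g_j/\sqrt m$, with $g_j$ standard Gaussian vectors. Then $|a^{l+1}|=\mathcal O(m^{-1/2})$, and
$$a^{l+1}\cdot\varphi^{l+1}=\frac1{\Gamma_1(\bar\rho_l)}\,\frac1m\sum_j\big(g_j\cdot\sqrt m\,a^l\big)\tanh\big(g_j\cdot\varphi^l/\sqrt m\big).$$
The summands are $\mathcal O(1)$ and i.i.d. given $\mathcal F_l$. By Gaussian integration by parts, their conditional mean is $(a^l\cdot\varphi^l)\Gamma_1(\rho_l)$. Step 1 now gives
$$a^{l+1}\cdot\varphi^{l+1}=a^l\cdot\varphi^l+\mathcal O(m^{-1/2}).$$
Thus $a(\psi):=a^L$ satisfies, uniformly in $\psi$,
$$\mathbb E|a(\psi)|\le Cs^\kappa m^{-1/2},\qquad\mathbb E\|a(\psi)\cdot\varphi^L-\psi\|_{C^q}\le C(s^{-2}+s^\kappa m^{-1/2}). \tag{9}$$

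**Step 4: all targets at once.** Let $\psi_n$, $n\in\mathbb Z^{d+1}$, be the Fourier modes of $\mathbb M$, normalized in $C^{k_0}$. Since $k=k_0+d+2$, we can write
$$w=\sum_n w_n\psi_n,\qquad |w_n|\le C(1+|n|)^{-d-2}\|w\|_{C^k}.$$
Put $a_w=\operatorname{Re}\sum_n w_na(\psi_n)$. Sum (9) with the summable weights $(1+|n|)^{-d-2}$ and apply Markov's inequality. With probability at least $1-1/(2s)$, simultaneously for all $w$,
$$|a_w|\le Cs^\kappa m^{-1/2}\|w\|_{C^k},\qquad\|a_w\cdot\varphi^L_{\theta_0}-w\|_{C^q}\le C(s^{-1}+s^\kappa m^{-1/2})\|w\|_{C^k}. \tag{10}$$

**Step 5: moving the hidden layers.** Let $p=4(q+1)^L$. With probability at least $1-1/(2s)$, the following hold at initialization:
$$|\theta_0|\le Cm^2,\qquad\max_{j,l}\|z_j^l\|_{C^q}\le S:=Cs^\kappa m^{1/p},\qquad\max_{l\ge2}\|W^l\|_{\rm op}\le3 .$$
The first two follow from Markov's inequality, using $p$-th moments for the second. The third follows from the Gaussian matrix bound $\mathbb P(\|W^l\|_{\rm op}>3)\le e^{-m/2}$ [21].

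For an $\mathbb R^m$-valued function, put $[X]=\max_{|\alpha|\le q}\sup_y|\partial^\alpha X(y)|$. Let $|\theta-\theta_0|\le R/\sqrt m\le1$ and $\Delta_l=[z_\theta^l-z^l_{\theta_0}]$. Then $\Delta_1\le C$.

On jets of size at most $r$, the map $j^qz\mapsto j^q\tanh z$ has Lipschitz constant at most $C(1+r)^q$. Applying this to each coordinate gives
$$[\varphi^l_\theta-\varphi^l_{\theta_0}]\le C(S+\Delta_l)^q\Delta_l .$$
Also $[\varphi^l_{\theta_0}]\le C\sqrt m\,S^q$. It follows that
$$\Delta_{l+1}\le4[\varphi^l_\theta-\varphi^l_{\theta_0}]+\frac R{\sqrt m}[\varphi^l_{\theta_0}]+1\le C(R+S+\Delta_l)^{q+1}.$$
By induction,
$$[\varphi^L_\theta-\varphi^L_{\theta_0}]\le C(R+S)^{(q+1)^L}\le C(Rs)^\kappa m^{1/4}.$$
Together with (10), this proves (7). ∎

## 5. Proof of Theorem 1 and Corollary 2

Here $q=2$. We verify (C) by taking $w$ to be a smoothed Newton iterate of $v$. Every constant must be polynomial in $1/\nu$, so we cannot apply Grönwall's inequality with rate $1/\nu$.

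We repeatedly use the elementary heat estimate
$$\|\partial_tz\|+\nu\|\nabla^2z\|\le C\big(\|(\partial_t-\nu\Delta)z\|+\|\nabla z(0)\|\big). \tag{11}$$
Let $v$ be smooth with $\varepsilon^2/2\le\mathcal L(v)\le E$. Put $r_0=v(0)-u_0$ and $\mathcal R(v)=(F(v),\sqrt\beta\,r_0)$, so that $\mathcal L=\|\mathcal R\|^2$.

**Step 1: regularity of $v$.** Test the equation for $v$, with source $F(v)$, against $v$. In (a) and (b), $g$ is bounded. In (c), $\int v\operatorname{div}f(v)\,dx=0$. In each case we obtain
$$\|v\|+\|\nabla v\|\le P,\qquad\text{and hence}\qquad\|(\partial_t-\nu\Delta)v\|\le P .$$

The initial error is controlled only in $L^2$, so we separate an initial layer. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For $0<\tau\le1$, set
$$v^\flat=\chi(t/\tau)e^{\nu t\Delta}r_0,\qquad v^\sharp=v-v^\flat .$$
Then $v^\sharp(0)=u_0$. The heat energy identity and (11) give
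$$\|\nabla v^\flat\|\le\|r_0\|/\sqrt{2\nu},\qquad\|v^\sharp\|+\|\partial_tv^\sharp\|+\|\nabla^2v^\sharp\|\le P/\tau. \tag{12}$$

Extend all functions evenly and $2T$-periodically in $t$, and write $\delta_h\phi=\phi(\cdot+h)-\phi$ for space-time increments. By Fourier series, (12) bounds $V^\sharp=(v^\sharp,\nabla v^\sharp)$ in $H^{1/2}$ of this $(d+1)$-dimensional torus. With $p_*=2(d+1)/d$, we get
$$\|V^\sharp\|_{L^{p_*}}\le P/\tau,\qquad\|\delta_hV^\sharp\|\le P|h|^{1/2}/\tau. \tag{13}$$

Let $\Psi$ be a fixed bounded Lipschitz function, and let $|h|\le\sigma\le1$. Take $\tau=\sigma^{1/3}$. Use boundedness of $\Psi$ on the slab $|t|\le2\tau$, and (13) outside it. This gives
$$\|\delta_h\Psi(\cdot,v,\nabla v)\|\le C\sqrt\tau+P\sigma^{1/2}/\tau\le P\sigma^{1/6}. \tag{14}$$

**Step 2: definition of $w$.** Write
$$DF(v)z=\partial_tz-\nu\Delta z+A\cdot\nabla z+cz,\qquad b=DF(v)v-F(v).$$
In (a) and (b), the coefficients $A,b,c$ are fixed bounded Lipschitz functions of $(y,v,\nabla v)$. In (c),
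$$A=f'(v),\qquad c=f''(v)\cdot\nabla v=\operatorname{div}A,\qquad b=vf''(v)\cdot\nabla v=\operatorname{div}B,$$
where $B=vf'(v)-f(v)$ is bounded.

In all cases $\|A\|_\infty\le C$ and $\|b\|+\|c\|\le P$. This already gives $|D\mathcal L(v)[z]|\le P\|z\|_{C^2}$.

A subscript $\sigma$ denotes convolution with a nonnegative mollifier supported in a ball of radius $\sigma$. It acts in space-time, or only in space for $u_0$. Let $w$ solve the linear problem
$$\partial_tw-\nu\Delta w+A_\sigma\cdot\nabla w+c_\sigma w=b_\sigma,\qquad w(0)=(u_0)_\sigma. \tag{15}$$
Then
$$\mathcal E:=DF(v)(v-w)-F(v)=(b-b_\sigma)-(c-c_\sigma)w-(A-A_\sigma)\cdot\nabla w. \tag{16}$$

**Step 3: bounds on $w$ independent of $\sigma$.** We claim that
$$\|w\|_\infty+\|\nabla w\|_{L^4}\le P. \tag{17}$$

Consider first $\|w\|_\infty$. In (a), Duhamel's formula and the singular Grönwall inequality bound $\|w(t)\|_{W^{1,\infty}}$ by $C\Lambda$. In (b), the maximum principle gives $\|w\|_\infty\le C$.

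In (c), equation (15) is in conservation form:
$$\partial_tw-\nu\Delta w+\operatorname{div}(A_\sigma w)=\operatorname{div}B_\sigma .$$
Its propagator is an $L^1$ contraction, whatever $v$ is. Hence
$$\|w(t)\|_{L^1}\le\|u_0\|_{L^1}+\|b_\sigma\|_{L^1(Q)}\le P .$$
Let $t_*=c_1\nu\le\min(1,T)$ and $t_0=\max(0,t-t_*)$. Recall that $\|e^{\nu t\Delta}\operatorname{div}\|_{L^\infty\to L^\infty}\le C(\nu t)^{-1/2}$. For a small fixed $c_1$, Duhamel's formula therefore gives
$$\|w(t)\|_\infty\le\|e^{\nu(t-t_0)\Delta}w(t_0)\|_\infty+\tfrac12\Big(1+\sup_{t'\le t}\|w(t')\|_\infty\Big).$$
For $t\le t_*$, the first term is at most $M_0$. For $t>t_*$, it is at most $C(\nu t_*)^{-d/2}\|w(t_0)\|_{L^1}\le P$. Thus $\|w\|_\infty\le P$, and also
$$|w|\le2M_0+1\quad\text{for }t\le t_*. \tag{18}$$

In all three cases, testing (15) against $w$ now gives $\nu\|\nabla w\|^2\le P(1+\|\nabla w\|)$, so $\|\nabla w\|\le P$. Then (11) gives $\|\nabla^2w\|\le P$. The inequality $\|\nabla w\|_{L^4}^2\le C\|w\|_\infty\|\nabla^2w\|$ completes the proof of (17).

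**Step 4: the error $\mathcal E$.** By (14) and boundedness of $A$, we have $\|A-A_\sigma\|_{L^4}\le P\sigma^{1/12}$. So the last term of (16) has norm at most $P\sigma^{1/12}$. In (a) and (b), the other two terms are at most $P\sigma^{1/6}$, by (14) and (17).

In (c), each of $b,c$ has the form $\phi=\Psi(v)\cdot\nabla v$, with $\Psi$ bounded and Lipschitz. Use the splitting of Step 1 again, now with $\tau=t_*/2$, and assume $\sigma\le\tau$. Put
$$\phi^\flat=\Psi(v)\cdot\nabla v^\flat,\qquad\phi^\sharp=\Psi(v)\cdot\nabla v^\sharp .$$
Let $\gamma=1/(6d+6)$. For $|h|\le\sigma$, Hölder's inequality, (13), and (14) interpolated with $L^\infty$ give
$$\|\delta_h\phi^\sharp\|\le C\|\delta_h\nabla v^\sharp\|+\|\delta_h\Psi(v)\|_{L^{2d+2}}\|\nabla v^\sharp\|_{L^{p_*}}\le P\sigma^\gamma .$$
So the parts $\phi^\sharp$ contribute at most $P\sigma^\gamma$ to $\|\mathcal E\|$.

On $Q$, the function $\phi^\flat-(\phi^\flat)_\sigma$ vanishes for $t>t_*$. By (12) and (18), the parts $\phi^\flat$ contribute at most $C_1\|r_0\|/\sqrt\nu$, with $C_1=C_1(d,f,M_0)$. Take $C_*=\max(1,4C_1^2)$. This contribution is then at most $\frac12\sqrt\beta\|r_0\|\le\frac12\|\mathcal R(v)\|$.

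**Step 5: verification of (C).** We have $\sqrt\beta\|u_0-w(0)\|\le P\sigma$. Therefore, in all cases,
$$\|D\mathcal R(v)(v-w)-\mathcal R(v)\|\le\tfrac12\|\mathcal R(v)\|+P\sigma^\gamma .$$
Choose $\sigma$ independent of $v$, with $1/\sigma$ polynomial in $\Lambda$, so that the last term is at most $\varepsilon/8\le\frac14\|\mathcal R(v)\|$. Then
$$D\mathcal L(v)[v-w]=2\big\langle\mathcal R(v),D\mathcal R(v)(v-w)\big\rangle\ge\tfrac12\mathcal L(v).$$

With this $\sigma$, every derivative of fixed order of the coefficients and data in (15) is bounded by some $P$. Applying (11) to spatial derivatives of $w$ gives
$$\|w\|_{L^2_tH^{j+2}_x}\le P\big(1+\|w\|_{L^2_tH^{j+1}_x}\big)$$
for each fixed $j$. Iterate, express time derivatives through (15), and use Sobolev embedding. This gives $\|w\|_{C^k}\le P$. Thus (C) holds, and Theorem 6 applies.

**Step 6: the error bounds.** Put $e=v-u$. In (a), the bound is the usual energy estimate. In (c), it is the $L^1$ contraction
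$$\|e(t)\|_{L^1}\le\|r_0\|_{L^1}+\|F(v)\|_{L^1(Q)} .$$

In (b), we have $\partial_te-\nu\Delta e+\bar A\cdot\nabla e+\bar ce=F(v)$, with $|\bar A|,|\bar c|\le C$. Let $\psi$ solve the homogeneous adjoint equation backward from time $t_1$, with $\|\psi(t_1)\|=1$. By duality with the maximum principle, $\|\psi(t)\|_{L^1}\le C$. The energy estimate and Nash's inequality read
$$-\frac d{dt}\|\psi\|^2+\nu\|\nabla\psi\|^2\le\frac C\nu\|\psi\|^2,\qquad\|\psi\|^2\le\alpha\|\nabla\psi\|^2+C\alpha^{-d/2}\|\psi\|_{L^1}^2\quad(0<\alpha\le1).$$
Taking $\alpha=\nu^2/C$ gives $\|\psi(t)\|\le C\nu^{-(d+1)/2}$. The bound follows from
$$\langle e(t_1),\psi(t_1)\rangle=\langle r_0,\psi(0)\rangle+\int_0^{t_1}\langle F(v),\psi\rangle\,dt. \qquad ∎$$

**Proof of Corollary 2.** Let $u^\nu$ be the viscous solution with the same data as $u$. We use two classical estimates, valid for $t\le T$:

- for scalar conservation laws, $\|u^\nu(t)-u(t)\|_{L^1}\le C\sqrt\nu\,|u_0|_{BV}$ [22];
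- for Hamilton–Jacobi equations with Lipschitz data, $\|u^\nu(t)-u(t)\|_\infty\le C\sqrt\nu$ [23].

In case 1, take $M_0=\|u_0\|_\infty$ and cut off $f$ outside $[-M_0,M_0]$. By the maximum principle, this changes no solution involved. Mollify $u_0$ at scale $\delta$. This does not increase its variation, and it changes the entropy solution by at most $C\delta|u_0|_{BV}$ in $L^1$. Apply Theorem 1(c) with $\nu=\delta^2$, $\beta=C_*/\nu$ and $\Lambda=C\delta^{-2}$.

In case 2, cut off $H$ outside the ball of radius $\operatorname{Lip}u_0$. By comparison, this ball contains the gradients of the viscous and inviscid solutions. Apply Theorem 1(b) with $\nu=\delta^2$, $\beta=1$ and $\Lambda=C\delta^{-d-2}$. ∎

## 6. Proof of Theorem 3

Put $e=v-u$, $\pi=\tilde p-p$, $Z=(|V|^2-M^2)_+$ and $\lambda=\mathcal L(v,\tilde p)^{1/2}$. Since $F(u,p)=0$, direct calculation gives
$$N_1:=F(v,\tilde p)-\mathcal T(e,\pi)=\sum_\alpha\Big((A_\alpha(v)-A_\alpha(u))\partial^\alpha v-A_\alpha'(u)[e]\,\partial^\alpha u\Big)+G(v)-G(u)-G'(u)e,$$
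$$N_2:=DF(v,\tilde p)(e,\pi)-F(v,\tilde p)=\sum_\alpha\Big(A'_\alpha(v)[e]\,\partial^\alpha v-(A_\alpha(v)-A_\alpha(u))\partial^\alpha u\Big)+G'(v)e-G(v)+G(u).$$
Both are bounded pointwise by $A_*|e|(|V|+M)$. Let $Y$ be the $\|\cdot\|_\mu$ norm of this bound.

Where $|V|\le2M$, we have $|e|(|V|+M)\le3M|e|$. Where $|V|>2M$, we have $|e|(|V|+M)\le\frac94|V|^2\le3Z$. Therefore
$$Y\le3A_*M\|e\|_\mu+3A_*\|Z\|_\mu\le3A_*M\|e\|_\mu+\lambda/4 .$$
On the other hand, (W) and $\|\mathcal T(e,\pi)\|_\mu\le\lambda+Y$ give
$$\mu\|e\|_\mu\le K(3\lambda+Y).$$
Since $\mu=42A_*KM$, these combine to $Y\le(3\lambda+Y)/14+\lambda/4$. Hence
$$Y\le\lambda/2,\qquad\|e\|_\mu\le\lambda .$$
This proves the second inequality in (6).

Now differentiate (5) in the direction $(e,\pi)$.

- The first term gives $2\|F\|_\mu^2+2\langle F,N_2\rangle_\mu$.
- The constraint term and the initial term each give twice their value.
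- The penalty gives at least twice its value, because $Z$ is a nonnegative convex function of $V$ that vanishes at $U$.

Thus
$$D\mathcal L(v,\tilde p)[e,\pi]\ge2\lambda^2-2\lambda Y\ge\lambda^2 .$$
This proves the first inequality in (6), so we may take $w=(u,p)$ in (C).

Finally, suppose $\mathcal L\le E$. The inequality $|V|^2\le M^2+Z$ gives $\|V\|_\mu\le P$. The derivatives of $F$ and $Z$ in a direction $z$ are pointwise at most $P(1+|V|)\|z\|_{C^q}$, and the other residuals are affine. So $|D\mathcal L[z]|\le P\|z\|_{C^q}$. Thus (C) holds, and Theorem 6 applies. ∎

### Verification of (W)

**Incompressible flow.** Take either $\Omega=\mathbb T^d$, $0\le\nu\le1$ and $\mathcal Be=\operatorname{div}e$, or $\Omega$ bounded, $\nu=0$ and $\mathcal Be=(\operatorname{div}e,\ e\cdot n|_\Sigma)$. In both cases $\mathfrak b=0$, $q'=1$, and
$$\mathcal T(e,\pi)=\partial_te+u\cdot\nabla e+e\cdot\nabla u+\nabla\pi-\nu\Delta e .$$

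Let $e=e_s+\nabla\phi$ be the Helmholtz decomposition, with $\phi$ of mean zero. Then
$$\|\nabla\phi\|^2=-\int_\Omega\phi\operatorname{div}e+\int_{\partial\Omega}\phi\,e\cdot n .$$
The Poincaré and trace inequalities give $\|\nabla\phi\|\le C_\Omega\|\mathcal Be\|$ at each time.

Test $\mathcal T(e,\pi)$ against $e_s$. The pressure and the term $u\cdot\nabla e_s$ drop out, and the viscous term is nonnegative. Moreover, $u\cdot\nabla(\nabla\phi)$ differs from the gradient $\nabla(u\cdot\nabla\phi)$ by a term of size at most $M|\nabla\phi|$. Hence
$$\frac12\frac d{dt}\|e_s\|^2\le\big(\|\mathcal T(e,\pi)\|+2M\|\nabla\phi\|\big)\|e_s\|+M\|e_s\|^2 .$$
Multiply by $\exp(-2\mu t)$ and integrate. For $\mu\ge2M$,
$$\mu\|e_s\|_\mu\le2\|\mathcal T(e,\pi)\|_\mu+4M\|\nabla\phi\|_\mu+\sqrt\mu\|e(0)\| .$$
So (W) holds with $K=\max(2,3C_\Omega)$, independently of $\nu$ and $u$.

**Dirichlet and no-slip conditions.** Let $\mathcal D=-\nu\Delta$ with fixed $\nu>0$, and let $q'\le1$. Let $\mathcal B$ be the trace on $\Sigma$, together with the divergence in the case of Navier–Stokes. Solve the backward problem
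$$(\mathcal T^*+\mu)\psi=\exp(-\mu t)\,e,\qquad\psi(T)=0,\qquad\psi|_\Sigma=0 .$$
For Navier–Stokes, impose $\operatorname{div}\psi=0$ and include a mean-zero pressure $\varpi$.

For large $\mu$, the energy estimate followed by $L^2$ maximal regularity for the heat or Stokes operator gives
$$\mu\|\psi\|+\sqrt\mu\|\psi(0)\|+\|\psi\|_{L^2H^2}+\|\varpi\|_{L^2H^1}\le C'\|e\|_\mu .$$
Here $C'$ depends on $\nu$ and $M$, but not on $\mu$.

Pair the equation with $\exp(-\mu t)e$ and integrate by parts. The traces of $\partial_n\psi$ and $\varpi$ are controlled by the last display, so
$$\|e\|_\mu^2\le C'\|e\|_\mu\big(\mu^{-1}\|\mathcal T(e,\pi)\|_\mu+\mu^{-1/2}\|e(0)\|+\|\mathcal Be\|_\mu\big).$$
This is (W).

**Unconstrained problems on $\mathbb T^d$.** By Young's convolution inequality, (W) follows from the standard well-posedness estimate
$$\|e(t)\|\le K\Big(\|e(0)\|+\int_0^t\|\mathcal Te\|\,dt'\Big).$$
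The energy method gives this estimate at every smooth solution of a symmetrizable hyperbolic system, such as compressible Euler away from vacuum. It also gives it for the Korteweg–de Vries, cubic Schrödinger and Kuramoto–Sivashinsky equations.

## 7. Proof of Theorem 4

Write $v=\zeta z(0,\cdot)$ and $V=(v,\nabla v)$. Since $f$ is bounded, $\mathcal L(z)\le E$ implies $\|v\|_{H^2}\le C$. Such $v$ therefore lie in a fixed compact subset of $H^1_0$.

The map $v\mapsto DF(v)$ is continuous from $H_0^1$ to the bounded operators $X\to L^2$. Indeed, $f'(V)$ depends continuously on $v$ in every $L^p$ with $p<\infty$, and $H^2\subset W^{1,p_*}$ with $p_*>2$ as in (13). Each $DF(v)$ is onto and is a compact perturbation of $\mathcal A$, so it is invertible. By compactness, $\|DF(v)^{-1}\|\le C$ on the sublevel set.

The Newton iterate $w^0=v-DF(v)^{-1}F(v)$ is therefore bounded in $H^2$. With $W^0=(w^0,\nabla w^0)$, it satisfies
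$$\mathcal Aw^0=\phi:=g-f(V)+f'(V)\cdot(V-W^0).$$
Extend $V$ and $W^0$ in $H^1$, and $g$ as a Lipschitz function, to a neighbourhood of $\bar\Omega$. The Hölder argument in Step 4 of Section 5 gives $\|\phi-\phi_\sigma\|\le C\sigma^{1/(d+1)}$.

Put $w=\mathcal A^{-1}\phi_\sigma$. Then
$$\|DF(v)(v-w)-F(v)\|\le C\|w-w^0\|_{H^2}\le C\sigma^{1/(d+1)} .$$
Elliptic regularity gives $\|w/\zeta\|_{C^k}\le C\|w\|_{C^{k+1}}\le C\sigma^{-\kappa}$. Taking $\sigma=(\varepsilon/C)^{d+1}$ provides the comparison function $w/\zeta$, constant in $t$. The bound on $D\mathcal L$ in (C) is immediate, so Theorem 6 applies.

It remains to show that $\|v-u\|_{H^2}\le C\|F(v)\|$ on the sublevel set. Otherwise there are $v_j$ in it with $\|F(v_j)\|/\|v_j-u\|_{H^2}\to0$. Then $F(v_j)\to0$, so $v_j\to u$ in $H^1$ by compactness and uniqueness. But
$$F(v_j)=\Big(\int_0^1DF\big(u+r(v_j-u)\big)\,dr\Big)(v_j-u),$$
and these operators converge in norm to the invertible operator $DF(u)$. This is a contradiction. ∎

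## 8. Proof of Proposition 5

Let $T=1/(16\beta)$, and consider
$$\dot u_1=0,\qquad\dot u_2=\frac{20}T\,u_1(1-u_1)(1+u_2^2),\qquad u(0)=(1,0).$$
The solution is constant, and the zero function has loss $\beta$.

Suppose $v$ has loss at most $\beta$ and $v_1(0)=\frac12$. Each component of its residual has $L^1$ norm at most $\sqrt{T\beta}=\frac14$. The first equation then gives $\frac14\le v_1\le\frac34$ on $[0,T]$. The second gives
$$\arctan v_2(T)-\arctan v_2(0)\ge20\cdot\tfrac3{16}-\tfrac14>\pi,$$
which is impossible.

Along any path as in the proposition, we therefore have $v_1(0)<\frac12$. The initial term of the loss is then at least $\beta/4$. ∎
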